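# A scaling limit for the stochastic mean-field model of distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph on $n$ vertices independent exponential lengths with mean $n$, and divide shortest-path distances by $\log n$. Janson proved that the typical distance, the flooding time and the diameter of this metric space tend to 1, 2 and 3. Bhamidi and van der Hofstad found the fluctuations of the diameter. We prove that the space itself converges, in the finite-round game version of the Gromov–Hausdorff distance, to an explicit deterministic countable metric space. We also prove that every quantity built from distances by continuous functions and arbitrarily nested maxima, minima, averages and log-partition sums over vertices converges in probability to a constant.

## 1. Introduction

Let the edges of the complete graph on $[n]=\{1,\dots,n\}$ have independent exponential lengths with mean $n$, and let $C_{ij}$ be the length of the shortest path from $i$ to $j$. This is the *stochastic mean-field model of distance*. We study the random metric space
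$$X_n=([n],d_n),\qquad d_n(i,j)=C_{ij}/\log n .$$
Janson [13] proved that, in probability,
$$d_n(1,2)\to1,\qquad \max_j d_n(1,j)\to2,\qquad \max_{i,j}d_n(i,j)\to3. \tag{1.1}$$

These are three numbers attached to $X_n$. Our question is whether $X_n$ has a limit from which all of its extremal statistics can be read off. There is no Gromov–Hausdorff limit, because $X_n$ contains unboundedly many points at mutual distance close to 1. Sampling random points gives only an equilateral space and misses the diameter. We show that there is a limit in a sense lying between these two. The results are stated next, and earlier work is discussed in Section 3.

## 2. Results

**The mode of convergence.** Consider the following Ehrenfeucht–Fraïssé game on two metric spaces $X,Y$. In each of $k$ rounds, Spoiler picks a point in either space and Duplicator answers with a point in the other. This produces $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$. Let $\rho_k(X,Y)$ be the infimum of those $\xi$ for which Duplicator can ensure that
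$$|d_X(x_i,x_j)-d_Y(y_i,y_j)|\le\xi\qquad\text{for all }i,j .$$
For compact spaces, $\rho_k$ increases to twice the Gromov–Hausdorff distance as $k\to\infty$.

**Construction of the limiting space.** The space is built in stages. Each point $x$ carries a *gap* $U(x)\subseteq[0,4)$, which is a finite, possibly empty, union of intervals $[s,t)$ with rational endpoints. Its Lebesgue measure is written $|U(x)|$.

A *pattern* over an already constructed set $Y$ has finitely many new points, called *sites*, each with a gap. It also has finitely many connections of the following two kinds.

- An *edge* has a rational length in $(0,4)$ and no interior points. It joins a site to another site or to a point $x\in Y$. In the latter case its length must lie outside $U(x)$.
- A *segment* $s$ has a rational length $\ell(s)>0$ and joins two sites with empty gaps. It carries a new point, with empty gap, at every rational position in $(0,\ell(s))$.

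A sub-pattern consists of some of the sites, together with some connections whose ends are among these sites or in $Y$. A pattern is *admissible* if every sub-pattern satisfies
$$\sum_{\text{sites }v}\bigl(1-|U(v)|\bigr)-\#\{\text{edges}\}+\sum_{\text{segments }s}\bigl(\ell(s)-1\bigr)\ \ge\ 0. \tag{2.1}$$

Let $\mathbb M_0=\varnothing$. Obtain $\mathbb M_{j+1}$ from $\mathbb M_j$ by adding countably infinitely many disjoint copies of every admissible pattern over $\mathbb M_j$. Let $\mathbb M=\bigcup_j\mathbb M_j$, with the distance between two points being the infimum of the lengths of the paths joining them.

**Theorem 2.1 (Scaling limit).** *For every $k$, $\rho_k(X_n,\mathbb M)\to0$ in probability as $n\to\infty$.*

A *functional* is an expression obtained from the distances $d(x,y)$ between variable points by finitely many applications of continuous functions $\mathbb R^m\to\mathbb R$ and of the four *quantifiers*
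$$\max_y\Psi,\qquad \min_y\Psi,\qquad \frac1n\sum_y\Psi,\qquad \frac1{\log n}\log\sum_y n^{\Psi}.$$
Here $n$ is the number of points of the space. A *min–max functional* uses only the first two quantifiers. It can be evaluated on $\mathbb M$ by reading these as $\sup$ and $\inf$.

**Theorem 2.2 (Law of large numbers for all functionals).** *For every functional $\Phi$ without free variables there is a constant $c(\Phi)$ such that $\Phi(X_n)\to c(\Phi)$ in probability. If $\Phi$ is a min–max functional, then $c(\Phi)=\Phi(\mathbb M)$.*

Min–max functionals include the diameter, the $k$-centre radius, Gromov's hyperbolicity constant and the worst-case Steiner tree on $k$ terminals. They also include the value of any game in which two players choose boundedly many vertices in turn and the payoff is a continuous function of their distances. The fourth quantifier gives the existence of counting exponents, such as the limit of $(\log n)^{-1}\log\sum_{x_1,\dots,x_k}n^{f((d_n(x_i,x_j))_{i,j})}$ for continuous $f$.

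As an example of a computation in $\mathbb M$, we find the time that $k$ adversarially placed travellers need in order to meet.

**Corollary 2.3 (Worst-case meeting time).** *For $k\ge2$, in probability,*
$$\max_{x_1,\dots,x_k}\ \min_y\ \max_{i\le k}\ d_n(x_i,y)\to2-\frac1k .$$

**Remark.** These results also hold for i.i.d. edge lengths $nW_e$ with $\mathbb P(W_e\le t)=t+o(t)$ as $t\downarrow0$. As in [13], the quantile coupling changes all relevant edge lengths by a factor $1+o(1)$, and hence changes $d_n$ by $o(1)$ uniformly.

### 2.1. Basic notation

Throughout, $L=\log n$. The abbreviation *whp* means with probability tending to 1 as $n\to\infty$. Implicit constants may depend on every parameter except $n$. From Section 4 on, all lengths are measured in units of $L$.

## 3. Background and related results

### 3.1. Extremal statistics of the mean-field model

The local structure of the model is surveyed in [3]. The joint law of the distances between several typical vertices appears in [2, 7]. Dey and Kim [10] give conditions under which other networks share the limit law of the typical distance.

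Extremal statistics have been treated one at a time. Bhamidi and van der Hofstad [7] proved that $\max_{i,j}C_{ij}-3\log n$ converges in law, by showing that the diameter is attained between vertices all of whose edges are long. The gaps in $\mathbb M$ generalise these slow vertices. Typical and worst-case Steiner trees on $k$ terminals are treated in [8, 9]. The maximal number of edges in a shortest path, which is not a functional in our sense, is treated in [1].

Theorem 2.2 gives first-order limits for all functionals at once, with any number of alternations between maxima and minima. It does not describe fluctuations, so it does not contain the limit law of [7].

### 3.2. Zero–one laws

Min–max functionals are the sentences of continuous logic, so Theorem 2.1 is a zero–one law. Goldbring, Hart and Kruckman [11] proved such a law for uniformly random metrics, where the triangle inequality is asymptotically vacuous.

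The closest precedent is the theorem of Shelah and Spencer [16]. For $0<\alpha<1$, the graph $G(n,n^{-\alpha})$ obeys the first-order zero–one law if $\alpha$ is irrational, and even convergence fails if $\alpha$ is rational. Baldwin and Shelah [4] identified the limit as an amalgamation in the style of Hrushovski [12]. Benedikt and Zhukovskii [5] extended the irrational case to real-valued terms with sums and maxima.

These theorems do not apply to $d_n$, which is determined by paths with order $\log n$ edges and by the absence of edges at slow vertices. Moreover, lengths vary continuously, so the critical exponents that destroy convergence for rational $\alpha$ cannot be avoided. We do borrow three ideas from this literature:

- free amalgamation under a linear constraint such as (2.1), from [4, 12];
- Duplicator's strategy of maintaining closed neighbourhoods of the chosen points, from [17];
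- the observation that an extension with exponent close to zero is automatically almost closed, from [15].

### 3.3. Sparse random graphs

Some features of random regular graphs at scale $\log n$, such as almost geodesic cycles, are studied in [6]. We expect analogues of Theorems 2.1 and 2.2 for these graphs and for $G(n,c/n)$, with different limiting spaces. We do not prove this here.

## 4. Proofs

### 4.1. Proof idea

Fix two vertices. The expected number of edges between them in a given range of lengths is $n^{-1+o(1)}$. The expected number of paths of length about $\ell$ between them is $n^{\ell-1+o(1)}$. A given vertex has no edge with length in $U$ with probability $n^{-|U|+o(1)}$. So the left side of (2.1) is the exponent of an expected number of copies. We show that configurations with negative exponent are absent, and that configurations all of whose parts have positive exponent can be attached wherever they are needed.

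Duplicator maintains a subgraph around the chosen points in each space. These subgraphs are *closed*: no bounded configuration of appreciably negative exponent is attached to them. When Spoiler picks a point, Duplicator encloses it in a larger closed subgraph and copies the new part to the other space. She lengthens the paths slightly in doing so, which removes the critical exponents at a small cost in distance.

The copy must again be closed. To arrange this, we count a vertex with label at most $n^a$ as contributing $a$, rather than 1, to the exponent. By asking for a suitably small label, Duplicator makes the exponent of her copy almost zero, and this forces it to be closed. The labels are independent of the unlabelled metric space, so they also handle the last two quantifiers.

**Organization of the proof.** Section 4.2 defines exponents and closed subgraphs. Sections 4.3 and 4.4 contain the two probabilistic estimates, and Section 4.5 proves their analogues for $\mathbb M$. Sections 4.6 and 4.7 describe Duplicator's strategy. The last two sections deduce the main results.

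### 4.2. Frames and closed subgraphs

We work with two *networks*, by which we mean multigraphs with edge lengths in $[0,4)$ and vertex *heights* $h(v)\in[0,1]$.

**The network $G_n$.** For each pair of vertices of $[n]$, take an independent Poisson process of intensity $L/n$ on $[0,4)$, and insert one edge of length $t$ for each of its points $t$. Put $h(v)=(\log v)/L$. By (1.1), we can couple so that whp the shortest-path metric of $G_n$ equals $d_n$ and has diameter less than $7/2$.

**The network $\mathbb M^*$.** Replace each segment $[0,\ell]$ of $\mathbb M$ by the lexicographic interval from $(0,0)$ to $(\ell,0)$ in $\mathbb Q\times\mathbb Z$. Join consecutive elements by edges of length zero. The vertex $(t,i)$ represents the point $t$.

For each pattern there are countably many ways to choose representatives of its points of attachment, together with rational heights for its sites such that (2.1) holds with $h(v)-|U(v)|$ in place of $1-|U(v)|$. Use each such choice for infinitely many copies of the pattern. All other vertices have height 1.

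A path in $\mathbb M^*$ is a self-avoiding concatenation of finitely many edges and order intervals of segments. An order interval has the length of the piece of segment that it covers. Distances are then those of $\mathbb M$.

In both networks, a path with more than one vertex has a first and a last edge. If all its edges are shorter than $\theta$, then every position along it is within $\theta$ of a vertex. A *subgraph* is a finite union of paths, single vertices being allowed.

Fix $\theta=2/(2m+1)$ for a large integer $m$, so that
$$|1-j\theta|\ge\theta/2\qquad\text{for all }j\in\mathbb Z. \tag{4.1}$$
The *windows* are the intervals $[i\theta,(i+1)\theta)$ that partition $[0,4)$. A window $I$ is *sealed* at a vertex $v$ of a subgraph $H$ if every edge of the network at $v$ with length in $I$ belongs to $H$. Let $\sigma(H)$ be the number of sealed pairs $(v,I)$. For $\mathbb M^*$ this number is finite by Section 4.5.

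A *frame* $E$ over a subgraph $A$ consists of finitely many vertices outside $A$, called *nodes*, and finitely many *links* of two kinds.

- A *bar* is an edge not in $A$ whose ends are nodes or vertices of $A$.
- A *strand* is a path between two distinct nodes that avoids $A$ and the other nodes.

Distinct links share no edge and no interior vertex. Write $A+E$ for the resulting subgraph. The *size* $|E|$ is the number of nodes and links plus the total length of the strands. The *exponent* is
$$\delta(E)=\sum_{\text{nodes }v}h(v)-\#\{\text{links}\}+\sum_{\text{strands }s}\ell(s)-\theta\bigl(\sigma(A+E)-\sigma(A)\bigr). \tag{4.2}$$

We may *refine* a frame by subdividing a strand at a new node, or by declaring a one-edge strand to be a bar. Neither operation increases $\delta$.

Let $F$ be a frame over $A+E$. Subdividing the strands of $E$ where the bars of $F$ meet them, and taking the union, gives a frame $E\circ F$ over $A$ with
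$$|E\circ F|\le|E|+5|F|,\qquad \delta(E\circ F)\le\delta(E)+\delta(F). \tag{4.3}$$

A subgraph $A$ is *$K$-closed* if $\delta(E)\ge-1/K$ for all frames $E$ over $A$ with $|E|\le K$. Such parameters $K$ are always integers with $K\ge10/\theta$, and *closed* means $(10/\theta)$-closed.

**Lemma 4.1 (Closed subgraphs).** *Let $A$ be $K$-closed.*

*(a) Every edge with both ends in $A$ belongs to $A$. If a path outside $A$ has its ends joined to $A$ by two different edges, then its length is at least $9/10$. In particular, no vertex outside $A$ has two edges to $A$.*

*(b) If a window $I$ is not sealed at $v\in A$, then more than $K/2$ vertices outside $A$ are joined to $v$ by an edge with length in $I$.*

*Proof.* An extra edge between vertices of $A$ is a frame with $\delta\le-1$. So is one node with two bars to $A$. A nontrivial path of length $\ell<9/10$ as in (a) gives a frame with two nodes, three links and $\delta\le\ell-1<-1/10$. This proves (a).

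For (b), take as bars all $t$ edges at $v$ with length in $I$ that are not in $A$, and take their $t$ far ends as nodes. This frame seals $I$ at $v$, so $\delta\le-\theta$. Its size $2t$ must therefore exceed $K$. ∎

A frame is *normal* if the following hold.

1. All edges on strands are shorter than $\theta$, and no vertex of a strand has a sealed window in $A+E$.
2. Each end of a strand, called a *port*, lies in exactly one strand and exactly one bar. The other end of that bar is a node which is not a port.

**Lemma 4.2 (Normal form).** *Let $A$ be $K$-closed and let $|E|\le t$, where $1\le t\le K$. Then $E$ has a normal refinement of size at most $50t/\theta$ in which no original node is a port.*

*Proof.* Since $\delta(E)\ge-1$, at most $2t/\theta$ vertices outside $A$ have a sealed window. Make them nodes. Then turn the at most $t/\theta$ strand edges of length at least $\theta$ into bars. The size is now at most $9t/\theta$. Finally, turn the first and last edge of every strand into bars. This multiplies the size by at most 5. ∎

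### 4.3. Absence of frames with negative exponent

**Proposition 4.3 (Sparsity).** *Fix $K$. Whp the empty subgraph of $G_n$ is $K$-closed, and every path of length at most $K$ has $O(L)$ edges.*

*Proof.* The expected number of paths with $j$ edges and length at most $t$ between two given vertices is at most $n^{-1}(tL)^j/j!$. Taking $t=K$ and $j=\lceil(e^2K+2)L\rceil$, and summing over the two vertices, proves the second claim. Summing over $j$ instead gives the bound $n^{t-1}$.

Suppose that a frame over $\varnothing$ has $|E|\le K$ and $\delta(E)<-1/K$. The positive terms in (4.2) total at most $K$. So we can select at most $(K+1)/\theta+1$ sealed pairs such that the value stays below $-1/K$ when only these are counted. Refine so that they occur at nodes, and round the strand lengths up to a sufficiently fine fixed grid.

We obtain one of finitely many shapes. It has nodes $v_1,\dots,v_p$, a number $q$ of links, bounds $t_s$ on the strand lengths, and $j$ sealed pairs, with
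$$\sum_ih(v_i)-q+\sum_st_s-\theta j\le-\frac1{2K}.$$

Fix the shape and the nodes, and apply the Mecke formula. In the expected number of realisations, each bar contributes at most $4L/n$ and each strand at most $n^{t_s-1}$. A sealed pair $(v,I)$ forbids further edges from $v$ to non-nodes with length in $I$. These $j$ events are independent, and each has probability $(1+o(1))n^{-\theta}$. The expectation is therefore at most
$$L^{O(1)}n^{-q+\sum_st_s-\theta j}\le L^{O(1)}n^{-1/(2K)}\prod_i\frac1{v_i}.$$
Since $\sum_{v\le n}1/v\le1+L$, the sum over nodes and shapes tends to zero. ∎

### 4.4. Existence of configurations with positive exponent

Let $\varepsilon>0$ be such that $\theta/\varepsilon$ and $1/\varepsilon$ are integers. A *template* $T$ of mesh $\varepsilon$ consists of the following data.

- A finite forest, whose vertices are called nodes and whose edges are called bars. Some leaves are ports, and no two ports are adjacent.
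- Further vertices $1,\dots,r$, called *roots*, where $r\ge0$.
- A perfect matching of the ports and roots in which no two roots are matched. Its edges are called strands.
- A nominal length $\ell_e\in\varepsilon\mathbb Z_{\ge0}$ for each bar or strand $e$, less than 4 for bars.
- A set $J(v)$ of windows for each node $v$, empty for ports.
- For each tree $\Gamma$ of the forest, a marked node that is not a port, and a number $\alpha(\Gamma)\in\varepsilon\mathbb Z\cap(0,1]$.

Put $w(\Gamma)=\alpha(\Gamma)-\theta\sum_{v\in\Gamma}|J(v)|$. The template is *safe* if
$$\sum_{\Gamma\in\mathcal C}w(\Gamma)+\sum_{s\in\mathcal S}(\ell_s-1)>0 \tag{4.4}$$
for every nonempty set $\mathcal C$ of trees and every set $\mathcal S$ of strands whose ports all lie in these trees.

A *copy* of $T$ in a network places the nodes and roots at distinct vertices. It realises bars as edges, and strands as disjoint paths with no node or root in their interiors. It must satisfy the following conditions.

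- The image of each bar or strand $e$ has length in $[\ell_e,\ell_e+\varepsilon)$, and all edges on strands are shorter than $\theta$.
- The windows in $J(v)$ are sealed, in the copy, at the image of $v$.
- The marked node of each tree $\Gamma$ has height at most $\alpha(\Gamma)$.

A network is *$(T,N)$-rich at $A$* if the following holds. Let $S_1,\dots,S_r$ be any disjoint $N$-element sets outside $A$ such that all vertices of $S_i$ are adjacent to one vertex $a_i\in A$. Then there is a copy of $T$, disjoint from $A$, with root $i$ in $S_i$ for each $i$. This property persists when $N$ is increased.

**Proposition 4.4 (Richness).** *For every safe template $T$ there is $N$ such that whp $G_n$ is $(T,N)$-rich at every closed subgraph with at most $L^2$ vertices. Moreover, the nodes of the copy can be chosen outside any given set of at most $L^2$ vertices.*

*Proof.* By Stirling's formula, $\nu_b=b^{-1}\log(b^{b-1}/b!)\to1$ as $b\to\infty$. Fix an integer $b\ge2$ such that $\nu_b>0$ and, for all strands $s$,
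$$\nu_b(\ell_s+\varepsilon/2)>\ell_s,\qquad(\ell_s+\varepsilon/2)/b<\varepsilon/4. \tag{4.5}$$
Next fix $\gamma\in(0,1/2)$ such that $2\gamma(b+1+10r)\le\varepsilon/8$ and every sum in (4.4) exceeds $\gamma(1+\#\{\text{trees}\})$. Fix an integer $N>200r(r+1)/\varepsilon$, and put $c=(b+1)/L$.

**Step 1: many copies of each tree.** A *system* assigns to each node $v$ its own residue class $W_v\subseteq[n]$ modulo $\lceil L\rceil$. Fix a system and a tree $\Gamma$ with $t$ nodes. Let $Y$ count the copies of $\Gamma$ that place each node $v$ in $W_v$. Then
$$\mathbb EY=n^{\alpha(\Gamma)+t-1+o(1)}\,(\varepsilon L/n)^{t-1}\,n^{-\theta\sum_v|J(v)|}=n^{w(\Gamma)+o(1)}.$$

The sealing conditions of two vertex-disjoint copies share only boundedly many vertex pairs. Such pairs of copies therefore contribute at most $(1+O(L/n))(\mathbb EY)^2$ to $\mathbb EY^2$.

Let $\Delta$ be the maximum degree. It is at most $L^2$ whp, and each of its moments is $L^{O(1)}$. A copy meets at most $t^2\Delta^{t-1}$ copies. Conditioning on a copy adds its $t-1$ edges and otherwise only deletes edges. So intersecting pairs contribute at most $L^{O(1)}\mathbb EY$.

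By Chebyshev's inequality and greedy selection, whp each tree $\Gamma$ has a family of at least $n^{w(\Gamma)-\gamma}$ vertex-disjoint copies. These families can be determined from the vertex pairs that meet the class of a non-port node, because every bar has a non-port end.

Fix $r(N+1)+1$ disjoint systems. Whp the families exist for all of them. Now fix deterministic vertices $a_i$ and disjoint $N$-sets $S_i$ containing none of them. Some system avoids all these vertices. We use the first such system and condition on its families.

**Step 2: growth from the roots.** Skip this step if $r=0$. Let $V$ consist of the $(1-o(1))n$ vertices outside the system, the $a_i$ and the $S_i$. Split $V$ into sets $V_1,\dots,V_r$ of size at least $n/(2r)$, and put $m_j=2^{j-1}\lceil4(r+1)L\rceil$.

As generation 1, choose $m_1$ vertices of $V_i$ joined to $S_i$ by an edge with length in $[c,\varepsilon/8]$. As generation $j+1$, choose $m_{j+1}$ unused vertices of $V_i$ joined to generation $j$ by an edge with length in $[c,c+10r/L]$. Stop at the first generation $Y_i$ with at least $n^\gamma$ vertices.

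Each generation examines new vertex pairs, and the number of vertices available for generation $j$ is binomial with mean at least $2m_j$. By Chernoff's bound, the construction fails with probability at most $r\sum_je^{-m_j/4}=O(n^{-r-1})$. There are at most $2\gamma L$ generations. So every vertex of $Y_i$ is joined to $S_i$, through the earlier generations, by a path of length at most $\varepsilon/4$.

**Step 3: the strands.** Condition on Steps 1 and 2, and fix a set $Z$ of at most $2L^2$ vertices. Regard $Y_i$ as the family belonging to root $i$. Discard from every family the members that meet $Z$. At least half of each family remains. Let $V_0$ be $V$ with $Z$ and all generations removed.

An *element* is a vertex pair together with a *type* $j\in\{0,\dots,b^2\}$. It is present if the pair carries an edge with length in $[j/(bL),(j+1)/(bL))$. These lengths are less than $c$. So elements on pairs that avoid the non-port classes are independent of the conditioning. They are present independently, with probability $p=1-e^{-1/(bn)}$.

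Give strand $s$ a number $n_s=b\lceil(\ell_s+\varepsilon/2)L/b\rceil$ of edge positions, split into blocks of $b$ consecutive positions. Put $M=\sum_sn_s=O(L)$. A *candidate* chooses:

- one member of each family;
- distinct vertices of $V_0$ as the interior vertices of the strands;
- a type for each position, so that the types in each block sum to $b^2$.

The number of choices of types for one block is
$$Q=\binom{b^2+b-1}{b-1}\ge\frac{b^{2b-2}}{(b-1)!}.$$

A candidate specifies $M$ elements. If they are all present, every block has length in $[b/L,(b+1)/L)$. By (4.5), strand $s$ then has length in $[\ell_s,\ell_s+3\varepsilon/4)$ for large $n$. Extending the strands at the roots by the paths of Step 2 gives a copy of $T$.

If there are no strands, nothing more is needed. Otherwise, Janson's inequality [14, Theorem 2.18] bounds the probability that no candidate is present by $\exp(-\mu^2/\bar\Delta)$. Here $\mu$ is the expected number of present candidates, and $\bar\Delta$ is the expected number of ordered pairs of present candidates, equal or not, that share an element. We have
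$$\bar\Delta/\mu^2\le\max_\omega\ \mathbb E_{\omega'}\bigl[p^{-|\omega\cap\omega'|};\ \omega\cap\omega'\neq\varnothing\bigr], \tag{4.6}$$
where $\omega'$ is a uniformly chosen candidate and $\omega\cap\omega'$ is the set of shared elements.

Fix $\omega$. The positions of $\omega'$ that hold shared elements form maximal runs along its strands. These runs are vertex-disjoint, and each is a subpath of a strand of $\omega$. If a run contains an end of a strand, then $\omega'$ and $\omega$ use the same member of the corresponding family, and the location of the run in $\omega$ is determined. Any other run has at most $2M$ possible locations in $\omega$.

Put $u=|V_0|-M$ and $e^\nu=puQ^{1/b}$, so that $\nu\ge\nu_b-o(1)$. Consider a run with $t$ edges that contains $i\in\{0,1,2\}$ strand ends. Its location prescribes $t+1-i$ interior vertices and the types of at least $t/b-2$ complete blocks. Apart from the choice of family members, it therefore contributes to (4.6) a factor of at most
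$$p^{-t}u^{-(t+1-i)}Q^{2-t/b}=Q^2e^{-\nu t}u^{i-1}.$$
We sum these factors separately for the three values of $i$.

- For $i=0$, the sum over a single run and its location is $O(M^3/u)$. So the sum over nonempty collections of such runs is $O(L^3/n)$.
- For $i=1$, there are at most two runs per strand, and the sum over all collections is $L^{O(1)}$.
- For $i=2$, the run is a whole strand $s$. By (4.5), its factor is at most $Q^2n^{1-\ell_s}$.

Suppose that the runs touch a set $\mathcal C$ of trees and $j$ roots, and cover a set $\mathcal S$ of whole strands. The probability that the family members agree is $O\bigl(n^{-\gamma j}\prod_{\Gamma\in\mathcal C}n^{\gamma-w(\Gamma)}\bigr)$. The total contribution of this case is at most
$$L^{O(1)}\,n^{-\gamma j+\gamma|\mathcal C|-\sum_{\Gamma\in\mathcal C}w(\Gamma)-\sum_{s\in\mathcal S}(\ell_s-1)}.$$

If $\mathcal C\ne\varnothing$, this is at most $L^{O(1)}n^{-\gamma}$ by the choice of $\gamma$. If $\mathcal C=\varnothing$, then $\mathcal S=\varnothing$, and the same bound holds when $j\ge1$. In the remaining case all runs have $i=0$, and the contribution is $O(L^3/n)$. Hence the failure probability is at most $\exp(-n^{\gamma/2})$ for large $n$. A union bound covers all $e^{O(L^3)}$ sets $Z$.

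**Step 4: all roots simultaneously.** Call a choice $(a_i,S_i)_{i\le r}$ *bad* if Step 1 succeeds for its system, but Step 2 fails or Step 3 fails for some $Z$. This has probability $O(n^{-r-1})$ and is independent of the edges between $a_i$ and $S_i$. The expected number of choices in which every $S_i$ consists of neighbours of $a_i$ is at most $n^r(4L)^{rN}$. So whp none of these choices is bad.

Given $A$, let $Z$ consist of its vertices and the additional vertices to be avoided. The resulting copy avoids $Z$, except possibly on the paths of Step 2. Such a path starts at a neighbour of $a_i$ outside $A$, avoids $a_i$, and has length at most $\varepsilon/4$. By Lemma 4.1(a), it cannot reach $A$. ∎

### 4.5. The limiting space

**Proposition 4.5 (Sparsity and richness of the limit).** *Every frame over the empty subgraph of $\mathbb M^*$ has $\delta\ge0$. If $T$ is safe with mesh $\varepsilon$ and $N>4/\varepsilon$, then $\mathbb M^*$ is $(T,N)$-rich at every subgraph.*

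*Proof.* For a subgraph $H$, put
$$\delta^*(H)=\sum_{\text{sites }v\in H}\bigl(h(v)-|U(v)|\bigr)-\#\{\text{edges of }\mathbb M\text{ in }H\}+\sum_{\text{segments }s\subseteq H}\bigl(\ell(s)-1\bigr).$$
Grouping the terms by the copy of a pattern that created them shows that $\delta^*(H)\ge0$.

A site with empty gap, attached by a single edge, is an admissible pattern. So a window that is not contained in $U(v)$ holds infinitely many edges at $v$ and is never sealed. It follows that $\theta\sigma(H)\le\sum_{v\in H}|U(v)|$.

Let $E$ be a frame over $\varnothing$ with underlying subgraph $H$. Refine it so that all sites in $H$ are nodes and all edges of $\mathbb M$ in $H$ are bars. The remaining nodes and links lie inside segments. Those of a segment $s$ contribute $\ell(s)-1$ to (4.2) if $s\subseteq H$, and a nonnegative amount otherwise. Hence $\delta(E)\ge\delta^*(H)\ge0$.

For richness, apply $\delta^*\ge0$ to the star formed by $a_i$ and those vertices of $S_i$ that have a nonempty gap. This gives $\sum_{v\in S_i}|U(v)|\le1$. So there are $v_i\in S_i$ and a rational $t_i\in(0,\varepsilon/4)\setminus U(v_i)$.

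Turn $T$ into a pattern as follows. Each node $v$ becomes a site with gap $\bigcup J(v)$. Root $i$ becomes a site with empty gap, joined to $v_i$ by an edge of length $t_i$. Bars become edges and strands become segments, with lengths $\ell_e+\varepsilon/2$. The marked node of $\Gamma$ gets height $\alpha(\Gamma)$, and all other sites get height 1.

In (2.1) with these heights, a nonempty subforest of $\Gamma$ contributes at least $w(\Gamma)$. A root site together with its edge contributes 0. By (4.4), the pattern is admissible with these heights.

The network contains infinitely many copies of this pattern, and $A$ meets only finitely many of them. Any other one gives a copy of $T$ with root $i$ at $v_i$. The windows $J(v)$ are sealed because no later pattern attaches an edge at $v$ with length in $U(v)$. ∎

### 4.6. Copying a frame

Let $G,G'$ be networks. A *$(K,D)$-position* consists of subgraphs $A\subseteq G$ and $A'\subseteq G'$, and a relation $R$ between their vertices in which every vertex has a partner, such that:

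- **(P1)** $A$ and $A'$ are $K$-closed.
- **(P2)** Related vertices have the same sealed windows, in $A$ and $A'$ respectively.
- **(P3)** If $uRu'$ and $vRv'$, and $A$ contains a path of length $\ell\le4$ from $u$ to $v$, then $A'$ contains a path of length at most $\ell+D$ from $u'$ to $v'$. The same holds with the two sides exchanged.

A *subframe* is a frame formed by some of the nodes and links of a given frame.

**Lemma 4.6 (Copying).** *Given $t\ge1$ and $0<\eta<\theta/10$, there is a finite set $\mathcal T$ of safe templates such that the following holds for every $N$ and all sufficiently large $K$.*

*Let $(A,A',R)$ be a $(K,D)$-position, with $G'$ being $(T,N)$-rich at $A'$ for all $T\in\mathcal T$. Let $E$ be a normal frame over $A$ with $|E|\le t$, and let $y$ be a non-port node. Let $\beta\ge0$ be such that every subframe containing $y$ has $\delta\ge\beta-1/K$.*

*Then there are a frame $E'$ over $A'$ with $|E'|\le6t$, and a relation $R_1\supseteq R$ between $A+E$ and $A'+E'$ in which every vertex has a partner, such that:*

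*(a) $\delta(E')\le\delta(E)-\beta+\eta$;*

*(b) (P3) holds with $5D+20\theta$ in place of $D$;*

*(c) $y$ is related to a node $y'$ with $h(y')\le h(y)+\theta$;*

*(d) if $\delta(E)\le\beta+2\eta$, then (P2) holds.*

*Proof.* Fix a mesh $\varepsilon\le\eta/(10t)$, and take $K>\max(1/\varepsilon,\,6t,\,2tN)$. By Lemma 4.1(b), $E$ seals no new window at a vertex of $A$.

**The template.** For a node $v$, let $J(v)$ be its set of sealed windows in $A+E$. Let $\Gamma$ be a component of the graph formed by the nodes and the bars between them, and put $j(\Gamma)=\sum_{v\in\Gamma}|J(v)|$.

Consider the subframe consisting of $\Gamma$ and all its bars to $A$. If it has $q$ bars, its exponent is at most $|\Gamma|-q-\theta j(\Gamma)$, and is at least $-1/K$. So either $q=|\Gamma|-1$, or $q=|\Gamma|$ and $j(\Gamma)=0$.

In the second case, remove a bar $e$ so as to leave a spanning tree of $\Gamma$. This bar leads to $A$ or lies on a cycle, so neither of its ends is a port. Let $z\in\Gamma$ be an end of $e$, and attach a new port to $z$ by a bar of length 0. From this port run an *auxiliary* strand of length 0, whose other end is as follows.

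- If $e$ leads to $A$, the strand ends at a new root.
- Otherwise it ends at a second new port, which is joined to the other end of $e$ by a bar with the length of $e$.

Every component is now a tree. For nominal lengths, round the bar lengths down to $\varepsilon\mathbb Z$. For a strand $s$ of length $\ell(s)$, take the multiple $\ell_s$ of $\varepsilon$ in $[\ell(s)+\varepsilon,\ell(s)+2\varepsilon)$. Mark $y$ in its tree, and any non-port node in each other tree. Summing over the original nodes, put
$$\lambda(\Gamma)=\sum_{v\in\Gamma}(1-h(v))+\beta\mathbf 1_{\{y\in\Gamma\}},\qquad\alpha(\Gamma)=\min\Bigl\{1,\ \varepsilon\Bigl\lceil\frac{1-\lambda(\Gamma)}\varepsilon\Bigr\rceil+\varepsilon\Bigr\}.$$

**The template is safe.** Take $\mathcal C$ and $\mathcal S$ as in (4.4). They determine a subframe of $E$, in which an auxiliary strand stands for the removed bar. By (P1) and the hypothesis on $\beta$,
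$$\sum_{\Gamma\in\mathcal C}\bigl(1-\lambda(\Gamma)-\theta j(\Gamma)\bigr)+\sum_{s\in\mathcal S}\bigl(\ell(s)-1\bigr)\ge-\frac1K. \tag{4.7}$$
When all trees and strands are taken, the left side equals $\delta(E)-\beta$.

Apply (4.7) to a single tree. If $\alpha(\Gamma)<1$, then $w(\Gamma)\ge\varepsilon-1/K>0$. If $\alpha(\Gamma)=1$, then $w(\Gamma)=1-\theta j(\Gamma)\ge-1/K$, so $w(\Gamma)>0$ by (4.1). This shows that $\alpha(\Gamma)>0$, and proves (4.4) for $\mathcal S=\varnothing$. For $\mathcal S\ne\varnothing$, it follows from (4.7), because $\alpha(\Gamma)\ge1-\lambda(\Gamma)$ and each strand has been lengthened by at least $\varepsilon>1/K$.

The template $T$ so obtained belongs to a finite set $\mathcal T$ that depends only on $t$, $\varepsilon$ and $\theta$.

**The copy.** Root $i$ comes from a bar at some $a_i\in A$. The window $I_i$ containing the length of this bar is not sealed at $a_i$ in $A$. Choose a partner $a_i'$ of $a_i$. By (P2) and Lemma 4.1(b), there are disjoint $N$-sets $S_i$ outside $A'$ whose vertices are joined to $a_i'$ by edges with length in $I_i$.

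Take any copy of $T$ provided by richness. Add the edge from $a_i'$ to the image of root $i$, for each $i$, and regard the images of the roots as nodes. This is a frame $E'$ with $|E'|\le6t$. The image $y'$ of $y$ has height at most $h(y)+2\varepsilon$, which gives (c).

In $\delta(E')$, each root together with its edge to $A'$ contributes at most 0. Each tree, with its prescribed sealed windows, contributes at most $1-\lambda(\Gamma)-\theta j(\Gamma)+2\varepsilon$. Each strand contributes at most $\ell(s)-1+3\varepsilon$. There are at most $t$ trees and at most $t$ strands, so
$$\delta(E')\le\delta(E)-\beta+5\varepsilon t-\theta x, \tag{4.8}$$
where $x$ counts the newly sealed pairs that $T$ does not prescribe. This gives (a).

**The relation.** Extend $R$ by three rules.

- Relate each node of $E$ to its image.
- Relate all vertices on the image of an auxiliary strand to the corresponding node $z$.
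- Relate a vertex of a strand of $E$ to a vertex of its image if their positions, measured from corresponding fixed ends, differ by at most $\theta$.

All edges on strands are shorter than $\theta$, so every vertex has a partner.

Under the hypothesis of (d), $x\ge1$ would give $\delta(E')\le3\eta-\theta<-1/K$ by (4.8), contradicting (P1). So $x=0$. The nodes $z$ and the vertices of strands of $E$ have no sealed windows, and (P2) follows.

For (b), take a path of length at most 4 in $A+E$. By Lemma 4.1(a), it leaves $A$ and returns at most four times. So it meets $A$ in at most five subpaths and uses at most ten bars at $A$. Replace the subpaths in $A$ using (P3), and replace the rest by the corresponding parts of $E'$. The length increases by at most:

- $D$ for each subpath in $A$;
- $\theta$ for each bar at $A$;
- $9\varepsilon t\le\theta$ in total for the at most $3t$ bars and strands of $T$;
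- $\theta$ at each of the two ends, to reach the given partners.

The total is at most $5D+20\theta$. The reverse direction is the same, with each auxiliary strand and its bar of nominal length 0 contracted to $z$. ∎

### 4.7. One round of the game

**Proposition 4.7 (Duplicator's reply).** *For every $K'$ there is a finite set $\mathcal T$ of safe templates such that the following holds for every $N$ and all sufficiently large $K$. Let $(A,A',R)$ be a $(K,D)$-position, with $G'$ being $(T,N)$-rich at $A'$ for all $T\in\mathcal T$.*

*(a) For every vertex $y$ of $G$ outside $A$, the position extends, by frames of size at most $K$, to a $(K',5D+20\theta)$-position in which $y$ is related to a vertex $y'$ with $h(y')\le h(y)+\theta$.*

*(b) If $uRu'$, $vRv'$ and $d_G(u,v)<4$, then $d_{G'}(u',v')\le d_G(u,v)+5D+20\theta$.*

*Proof.* Put $\eta=1/(4K')$, $t_0=1$ and $t_{i+1}=50t_i/\theta+5K'$. We use Lemma 4.6 with this $\eta$ and with $t=t_{8K'}$. We also require $K\ge6t+5K'$.

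(a) Let $m_i$ be the infimum of $\delta$ over the frames over $A$ that have size at most $t_i$ and have $y$ as a node. Then $1\ge m_0\ge\dots\ge m_{8K'}\ge-1$. So $m_{i+1}\ge m_i-\eta$ for some $i<8K'$.

Choose such a frame of size at most $t_i$ with $\delta\le m_i+\eta$. Let $E$ be its normal refinement from Lemma 4.2, so that $\delta(E)\le m_{i+1}+2\eta$. If $F$ is a frame over $A+E$ with $|F|\le K'$, then (4.3) gives
$$m_{i+1}\le\delta(E\circ F)\le\delta(E)+\delta(F).$$
Hence $\delta(F)\ge-2\eta$, and $A+E$ is $K'$-closed.

Put $\beta=\max(m_{i+1},0)$. Every subframe of $E$ containing $y$ has $\delta\ge\max(m_{i+1},-1/K)\ge\beta-1/K$. Also $\delta(E)\le\beta+2\eta$. Lemma 4.6 therefore gives $y'$, properties (P2) and (P3), and a frame $E'$ with $\delta(E')\le3\eta$.

If $F$ is a frame over $A'+E'$ with $|F|\le K'$, then (4.3) and the closedness of $A'$ give
$$\delta(F)\ge-1/K-3\eta\ge-1/K'.$$
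So $A'+E'$ is $K'$-closed too.

(b) Take a path of length less than 4 from $u$ to $v$. If it lies in $A$, use (P3). Otherwise, by Lemma 4.1(a), it has at most four excursions from $A$, and these form a frame of size at most 24. Apply Lemma 4.6(b), with $\beta=0$, to a normal refinement of this frame. Then take the infimum over paths. ∎

Any copy of the template can be used in this proof. So if $G'=G_n$ satisfies the conclusion of Proposition 4.4 and $A'$ has at most $L^2$ vertices, then
$$\text{there are more than }L^2\text{ possible replies }y'\text{ in (a).} \tag{4.9}$$

### 4.8. Convergence of the metric space

*Proof of Theorem 2.1.* Fix $k$, and take $\theta$ with $5^{k+2}\theta<1/2$. We choose $K_k,K_{k-1},\dots,K_0$ in this order. Take $K_k$ large enough for Proposition 4.7(b). Take $K_i\ge6K_{i+1}$ large enough for Proposition 4.7(a) with $K'=K_{i+1}$. At each step, $N$ is supplied by Propositions 4.4 and 4.5 for the finite set of templates concerned.

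Put $D_i=5\theta(5^i-1)$, so that $D_{i+1}=5D_i+20\theta$. A position has *stage $i$* if it is a $(K_i,D_i)$-position whose subgraphs are built from at most $i$ frames of size at most $K_0$. For $i<k$, a position of stage $i$ also has stage $i+1$.

By Proposition 4.3, whp all such subgraphs of $G_n$ have at most $L^2$ vertices. By Propositions 4.3–4.5, whp the empty position between $G_n$ and $\mathbb M^*$ has stage 0, and both networks have the required richness at every stage.

Duplicator keeps the chosen points related in a position of stage $i$ after $i$ rounds. If Spoiler picks a vertex of the current subgraph, she answers with a partner. Otherwise she uses Proposition 4.7(a), in the appropriate direction.

After $k$ rounds, Proposition 4.7(b) in both directions shows that corresponding distances, truncated at 4, differ by at most $5^{k+2}\theta$. The distances in $G_n$ are less than $7/2$, so the truncation has no effect. Since $\theta$ can be taken arbitrarily small, the theorem follows. ∎

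### 4.9. Convergence of functionals

A *level set* of a functional $\Psi(\bar x,y)$ is a set $\{y:\Psi(\bar x,y)\ge t\}$ or $\{y:\Psi(\bar x,y)\le t\}$, for some tuple of points $\bar x$ and some real $t$.

**Lemma 4.8 (Labels sample level sets).** *Fix $\Psi$. Whp, for all its level sets $Y$ in $X_n$ and all $s\in[n]$,*
$$\frac{|Y|s}{2n}-L^{3/2}\le|Y\cap[s]|\le\frac{2|Y|s}n+L^{3/2}.$$

*Proof.* Relabelling $X_n$ by an independent uniform permutation does not change its law. Given the space before relabelling, there are $n^{O(1)}$ level sets, and each $|Y\cap[s]|$ is hypergeometric. By Chernoff's bound, each inequality fails with probability at most $\exp(-L^{3/2}/4)$. ∎

*Proof of Theorem 2.2.* Let $k$ be the nesting depth of the quantifiers of $\Phi$, and fix $\xi>0$. Every functional is uniformly bounded on spaces of diameter at most 4.

We assign a tolerance $\xi_\Psi>0$ to each subexpression $\Psi$, starting from $\xi_\Phi=\xi$. For $f(\Psi_1,\dots,\Psi_m)$, use uniform continuity to choose tolerances for the $\Psi_j$ that guarantee the tolerance of the whole. For a quantifier, give its argument half the tolerance. Then choose $\theta$ so that $5^{k+2}\theta$ is below $1/2$ and below all tolerances.

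Call a realisation of $G_n$ *good* if it has the properties used in Section 4.8 and satisfies Lemma 4.8 for all subexpressions. This holds whp. Take any good realisations of $G_n$ and $G_{n'}$, with $n,n'$ large, and use primes for the second. We prove the following by induction on subexpressions.

*If $\Psi$ lies inside $i$ quantifiers, and a position of stage $i$ relates the tuples $\bar x$ and $\bar x'$ coordinatewise, then $|\Psi(\bar x)-\Psi'(\bar x')|\le\xi_\Psi$.*

For distances, this is Proposition 4.7(b). For continuous functions, it follows from the choice of tolerances.

Now consider a quantifier applied to $\Psi(\bar x,y)$ at stage $i$, and drop $\bar x,\bar x'$ from the notation. Let $S$ and $S'$ be the two resulting values. By symmetry, it suffices to show that
$$S'\ge S-\xi_\Psi-3\theta-o(1). \tag{4.10}$$

**Maxima and minima.** Every vertex in either network has a reply that gives a position of stage $i+1$. So $|S-S'|\le\xi_\Psi$.

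**Averages.** Let $t$ be the $\lceil n/L\rceil$-th largest value of $\Psi$, and let $t'$ be the $\lceil n'/L'\rceil$-th smallest value of $\Psi'$. Then $S\le t+o(1)$ and $S'\ge t'-o(1)$.

By Lemma 4.8 with $s=\lceil L^4\rceil$, there is $y\notin A$ with $\Psi(y)\ge t$ and $h(y)=o(1)$. In the same way there is $y'\notin A'$ with $\Psi'(y')\le t'$ and $h(y')=o(1)$.

Consider the frame whose only node is $y$. Its exponent is at least $-1/K_i$, so $y$ has no sealed window. By (4.3), every frame $F$ over $A\cup\{y\}$ of size at most $K_{i+1}$ has
$$\delta(F)\ge-1/K_i-h(y)\ge-1/K_{i+1}.$$
The same holds for $y'$. Adding $y$ and $y'$ as related isolated vertices thus gives a position of stage $i+1$. Hence $t\le t'+\xi_\Psi$, which proves (4.10).

**Log-partition sums.** List the values of $\Psi$ as $\psi_1\ge\dots\ge\psi_n$. Then $\sum_jn^{\psi_j}\le(1+L)\max_j jn^{\psi_j}$. So there is a level set $Y=\{\Psi\ge t\}$ of size $n^a$ with $a+t\ge S-o(1)$.

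If $a\le3\theta$, then $S'\ge\max\Psi'\ge t-\xi_\Psi$, and (4.10) holds.

Otherwise, Lemma 4.8 with $s=\lfloor n^{1-a+\theta}\rfloor$ gives $y\in Y\setminus A$ with $h(y)\le1-a+\theta$. By (4.9), there are more than $(L')^2$ replies $y'$, each of height at most $1-a+2\theta$. By induction they all lie in $Y'=\{\Psi'\ge t-\xi_\Psi\}$. The upper bound of Lemma 4.8 gives
$$(L')^2\le2|Y'|\,(n')^{-a+2\theta}+(L')^{3/2}.$$
So $|Y'|\ge(n')^{a-2\theta}$, and therefore $S'\ge a+t-2\theta-\xi_\Psi$. This proves (4.10) and completes the induction.

Applied to the empty position, the claim shows that the values of $\Phi$ on any two large good realisations differ by at most $\xi$. Since $\xi$ is arbitrary, the medians of $\Phi(X_n)$ form a Cauchy sequence, and $\Phi(X_n)$ converges in probability to their limit.

For a min–max functional, the same induction applies with $\mathbb M^*$ in place of $G_{n'}$. This identifies the limit as $\Phi(\mathbb M)$. ∎

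*Proof of Corollary 2.3.* By Theorem 2.2, it suffices to evaluate the functional on $\mathbb M$.

**Upper bound.** Every gap has measure at most 1. So, for any $\xi>0$, an edge of length at most $1+\xi$ can be attached at each of the points $x_1,\dots,x_k$. Let these edges lead to $k$ new sites, and join each of these to a central site $y$ by a segment of length $1-1/k$. Give all sites empty gaps.

In (2.1), the centre with $j$ complete arms contributes $1-j/k\ge0$, and an incomplete arm contributes a nonnegative amount. The pattern is therefore admissible, and $d(x_i,y)\le2-1/k+\xi$ for all $i$.

**Lower bound.** Let $x_1,\dots,x_k\in\mathbb M_1$ be distinct copies of the one-site pattern with gap $[0,1)$. All connections at these points are edges of length at least 1. Take any point $y$ and any paths from $y$ to the $x_i$. Their union contains a tree through all the $x_i$.

View this tree as a frame in $\mathbb M^*$ in which all edges of $\mathbb M$ are bars. Let $\ell$ be its length inside segments. Each $x_i$ has at least $\lfloor1/\theta\rfloor$ sealed windows, so Proposition 4.5 gives $1+\ell-k(1-\theta/2)\ge0$. Letting $\theta\to0$ gives $\ell\ge k-1$.

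One of the $k$ paths thus has length at least $1-1/k$ inside segments. It also ends with an edge of length at least 1. Hence $\max_id(x_i,y)\ge2-1/k$. ∎
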